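\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\fd}{\operatorname{fd}}

\begin{document}
\title{\Large\bf A short proof of the Gleason--Richter--Sundberg type index theorem in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recent theorem of Wang, Zhang, Zhang and Zhu identifies the Fredholm index of a quotient of the Drury--Arveson module in infinitely many variables with its curvature, and computes both from the fiber dimension. We give a short, self-contained proof. The key estimate says that exterior multiplication by a contractive column is contractive. It follows from the Wold decomposition by an induction on the Taylor degree. Neither Pick matrices nor commutant lifting are needed, and the curvature formula is proved along the way.
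\end{abstract}

\section{Introduction}

Let $\mathbb T=(T_1,T_2,\ldots)$ be commuting operators on a Hilbert space $H$ which are row-bounded, that is, $\sum_iT_iT_i^*\le CI$ for some $C$. Wang, Zhang, Zhang and Zhu \cite{WZZZ} extended Taylor's spectral theory \cite{Taylor} to such sequences. The purpose of this paper is to simplify the proof of their index theorem. We first recall the terms in which it is stated.

Let $\Lambda^p$ be the $p$-th exterior power of $\ell^2$, with orthonormal basis $e_{i_1}\wedge\cdots\wedge e_{i_p}$, $i_1<\cdots<i_p$. Put $E_i\omega=e_i\wedge\omega$ and $\Lambda^p(H)=H\otimes\Lambda^p$. Since $\sum_iE_iE_i^*=pI$ on $\Lambda^p$, the series
\[
\partial_{\mathbb T,p}=\sum_iT_i\otimes E_i^*:\Lambda^p(H)\to\Lambda^{p-1}(H)
\]
is a bounded row times a bounded column, and so converges strongly. These maps form the Koszul complex, with homology $H^p_{\mathbb T}=\ker\partial_{\mathbb T,p}/\operatorname{Im}\partial_{\mathbb T,p+1}$. We usually drop the subscript $p$.

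\begin{defn}[\cite{WZZZ}]\label{def}
The complex is \emph{uniformly exact} in a set of degrees if there is one constant $c$ such that every cycle $\xi$ in these degrees equals $\partial_{\mathbb T}y$ for some $y$ with $\|y\|\le c\|\xi\|$. The sequence $\mathbb T$ is \emph{invertible} if this holds in all degrees. It is \emph{Fredholm} if this holds in all large degrees and every $H^p_{\mathbb T}$ is finite-dimensional. In that case $\operatorname{ind}(\mathbb T)=\sum_p(-1)^p\dim H^p_{\mathbb T}$.
\end{defn}

Let $H^2$ be the Drury--Arveson space on the open unit ball $\B$ of $\ell^2$, with kernel $K_\lambda(z)=(1-\langle z,\lambda\rangle)^{-1}$, and write $H^2(\E)=H^2\otimes\E$. A submodule is a closed subspace $\M\subset H^2(\C^N)$ invariant under $\mathbb M=(M_{z_1},M_{z_2},\ldots)$. Let $\mathbb S=(S_1,S_2,\ldots)$ be the compression of $\mathbb M$ to $\M^\perp$, and set
\begin{gather*}
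\M_\lambda=\{f(\lambda):f\in\M\},\qquad \fd(\M)=\max_{\lambda\in\B}\dim\M_\lambda,\\
Z(\M)=\{\lambda\in\B:\dim\M_\lambda<\fd(\M)\}.
\end{gather*}
With $\Delta=(I-\sum_iS_iS_i^*)^{1/2}$ and $S(z)=\sum_i\bar z_iS_i$, put
\[
F(z)=\Delta(I-S(z)^*)^{-1}(I-S(z))^{-1}\Delta .
\]
Let $\sigma_n$ be normalized surface measure on the boundary of $\B_n=\B\cap\C^n$. The asymptotic form \cite{WZZ} of Arveson's curvature \cite{Arv00} is
\[
\kappa(\mathbb S)=\lim_{n\to\infty}\int_{\partial\B_n}\lim_{r\to1^-}(1-r^2)\operatorname{trace}F(r\zeta)\,d\sigma_n(\zeta).
\]

\begin{thm}[{\cite[Theorem 1.15]{WZZZ}}]\label{main}
For any submodule $\M\subset H^2(\C^N)$ and any $\lambda\in\B\setminus Z(\M)$, the sequence $\mathbb S-\lambda$ is Fredholm,
\[
H^0_{\mathbb S-\lambda}\cong\C^N/\M_\lambda,\qquad H^p_{\mathbb S-\lambda}=0\quad(p\ge1),
\]
and
\[
\operatorname{ind}(\mathbb S-\lambda)=N-\fd(\M)=\kappa(\mathbb S).
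\]
\end{thm}

The finite-variable model for Theorem \ref{main} is due to Gleason, Richter and Sundberg \cite{GlRS}. The new difficulty is that the constant in Definition \ref{def} must not depend on the degree. In \cite{WZZZ} it is overcome by a strengthening of Hartz's column-row theorem \cite{Hartz}. That argument runs through ten lemmas, an induction over finite subsets of the ball, operator M\"obius maps, and several further results of \cite{Hartz}. The rest of their proof uses Leech's theorem, the McCullough--Trent theorem, a transport of the Koszul complex by automorphisms of $\B$, and the curvature formula of \cite{WZZ}.

Our proof assumes none of these results. It differs in three places.
\begin{itemize}
\item[(1)] We work with columns of noncommutative power series and induct on the Taylor degree. Division by the variables then amounts to sorting words by their first letter. The operator M\"obius calculus is replaced by a hyperbolic rotation of two vectors.
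\item[(2)] The point $\lambda$ is never moved to the origin. A Neumann series handles all $\lambda\in\B$.
\item[(3)] The curvature is computed on one-dimensional slices, in the classical Hardy space.
\end{itemize}
Besides the basic formulas for $H^2$, the only outside input is the classical theory of radial limits of bounded holomorphic functions.

Several of the ideas are borrowed. The estimate in Theorem \ref{wedge} is a form of \cite[Theorem 6.2]{WZZZ}, and its use as a uniform homotopy also comes from that paper. Our induction is a streamlined version of Hartz's Schur algorithm \cite{Hartz}, and the factorization in it is that of Jury and Martin \cite{JM}. The determinant in Lemma \ref{cramer} goes back to \cite{GlRS}. Other sources are named where they are used.

The plan is as follows. Section 2 proves the estimate for exterior multiplication. Section 3 treats the Koszul complex of $\mathbb M-\lambda$. Section 4 completes the proof of Theorem \ref{main}. Section 5, which is not needed for that proof, recovers Theorems 6.2 and 1.3 of \cite{WZZZ}. We do not discuss their functional calculus.

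\section{Column multipliers vs.\ exterior multiplication}

In this section we bound exterior multiplication independently of the degree. We start with some notation and two lemmas.

Let $H_t\subset H^2$ consist of the homogeneous functions of degree $t$. Let $\Pi_n$ be the projection onto $\bigoplus_{t<n}H_t$, with any coefficient space. We use the standard formulas \cite{Arv98}
\begin{equation}\label{basic}
\|z^\mu\|^2=\frac{\mu!}{|\mu|!},\qquad tM_{z_i}^*=\frac{\partial}{\partial z_i}\ \text{ on }H_t,\qquad \sum_iM_{z_i}M_{z_i}^*=I-\Pi_1 .
\end{equation}

For a separable Hilbert space $\E\neq0$, the full Fock space $\F(\E)$ consists of the series $f=\sum_wf_wx^w$ in noncommuting variables $x_1,x_2,\ldots$, indexed by words $w$, with $f_w\in\E$ and $\|f\|^2=\sum_w\|f_w\|^2<\infty$. Write $\F=\F(\C)$. Substituting $z\in\B$ for $x$ gives an absolutely convergent series $f(z)$. Since $\sum_wz^w\overline{\lambda^w}=K_\lambda(z)$, this substitution is a coisometry
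\[
q:\F(\E)\to H^2(\E).
\]

Let $\A(\E)$ be the space of $\eta\in\F(\E)$ for which $f\mapsto\eta f$ is bounded from $\F$ to $\F(\E)$, and let $\|\eta\|_\A$ be the norm of this map. It suffices to test on polynomials $f$, because each coefficient of $\eta f$ involves only finitely many coefficients of $f$. The space $\A=\A(\C)$ is a unital Banach algebra. When a series multiplies a function on $\B$, it stands for its image under $q$. Since $q$ is a multiplicative coisometry,
\begin{equation}\label{mult}
\|\eta f\|_{H^2(\E)}\le\|\eta\|_\A\|f\|_{H^2},\qquad \eta\in\A(\E),\ f\in H^2 .
\end{equation}

The first lemma is the Wold decomposition, in the form given by Popescu \cite{Pop} and Davidson--Pitts \cite{DP99}. For part (2) we follow \cite{JM}.

\begin{lem}\label{wold}
\begin{itemize}
\item[(1)] Let $\N\subset\F(\E)$ be a closed subspace with $\N x_i\subset\N$ for all $i$. There is an at most countable family $\theta_k\in\N$ such that $(f_k)\mapsto\sum_k\theta_kf_k$ is a unitary from $\bigoplus_k\F$ onto $\N$.
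\item[(2)] Every $\psi\in\F(\E)$ can be written $\psi=\theta g$, where $g\in\F$ and $f\mapsto\theta f$ is an isometry from $\F$ to $\F(\E)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Right multiplications by the $x_i$ are isometries with orthogonal ranges. Put $\mathcal W=\N\ominus\bigoplus_i\N x_i$. Iterating,
\[
\N=\bigoplus_{|w|<n}\mathcal Wx^w\ \oplus\bigoplus_{|w|=n}\N x^w .
\]
Series in the last sum have no terms of degree less than $n$. Hence $\N=\bigoplus_w\mathcal Wx^w$, and any orthonormal basis $\{\theta_k\}$ of $\mathcal W$ will do.

(2) We may assume $\psi\ne0$. Apply (1) to the closed span $\N$ of the $\psi x^w$. A vector in $\mathcal W$ orthogonal to $\psi$ is orthogonal to every $\psi x^w$, so $\dim\mathcal W=1$.
\end{proof}

\begin{lem}\label{gleason}
Let $\lambda\in\B$ and $g\in\F$, with $g(\lambda)=0$. Then $g=\sum_i(x_i-\lambda_i)\eta_i$ for some $\eta=(\eta_i)\in\F(\ell^2)$. If $g\in\A$, then $\eta\in\A(\ell^2)$.
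\end{lem}

\begin{proof}
The map $R\eta=\sum_ix_i\eta_i-\sum_i\lambda_i\eta_i$ is an isometry minus an operator of norm $|\lambda|$. So it is bounded below by $1-|\lambda|$ and has closed range. By telescoping, the range contains every $x^w-\lambda^w$. It therefore contains $g-g(\lambda)=g$. If $g=R\eta$ and $f$ is a polynomial, then $gf=R(\eta f)$, whence $(1-|\lambda|)\|\eta f\|\le\|gf\|$.
\end{proof}

We can now prove the key estimate. Exterior products are always taken pointwise on $\B$.

\begin{thm}\label{wedge}
For $\eta\in\A(\ell^2)$, $p\ge0$ and $\xi\in H^2(\Lambda^p)$,
\[
\|\eta\wedge\xi\|\le\|\eta\|_\A\,\|\xi\| .
\]
\end{thm}

\begin{proof}
The exterior product $\ell^2\otimes\Lambda^p\to\Lambda^{p+1}$ has norm $\sqrt{p+1}$. So \eqref{mult} gives the inequality with this extra factor, and in particular $\eta\wedge\xi\in H^2(\Lambda^{p+1})$. Fix $p$. It suffices to show, for every $n$, that
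\begin{equation}\label{ind}
\|\Pi_n(\eta\wedge\xi)\|\le\|\Pi_n\xi\|\qquad\text{whenever }\|\eta\|_\A\le1,\ \xi\in H^2(\Lambda^p).
\end{equation}
For $n=0$ both sides vanish. Assume \eqref{ind} for $n$, and let $\|\eta\|_\A\le1$.

\medskip\noindent\emph{Case 1. $\eta(0)=0$.}
Sorting words by their first letter gives $\eta=\sum_jx_j\psi_j$. Factor $\psi_j=\theta_jg_j$ by Lemma \ref{wold}(2). For every polynomial $f\in\F$,
\[
\sum_j\|g_jf\|^2=\sum_j\|\psi_jf\|^2=\|\eta f\|^2\le\|f\|^2 .
\]
Thus the column $(g_j)$ and each $\theta_j$ lie in the unit ball of $\A(\ell^2)$. On $\B$ we have $\eta\wedge\xi=\sum_jz_j\,(\theta_j\wedge g_j\xi)$. Using in turn that $\mathbb M$ is a row contraction, the induction hypothesis, and \eqref{mult}, we get
\[
\|\Pi_{n+1}(\eta\wedge\xi)\|^2\le\sum_j\|\Pi_n(\theta_j\wedge g_j\xi)\|^2\le\sum_j\|\Pi_n(g_j\xi)\|^2\le\|\Pi_n\xi\|^2 .
\]
The last step also uses $\Pi_n(g_j\xi)=\Pi_n(g_j\Pi_n\xi)$. Since $\Pi_n\le\Pi_{n+1}$, this case is proved.

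\medskip\noindent\emph{Case 2. $\eta(0)\ne0$.}
Write $\eta(0)=re$ with $r>0$ and $e$ a unit vector. It is enough to treat $\rho\eta$ for $0<\rho<1$, so we may assume $r<1$. Put $s=\sqrt{1-r^2}$. In any Hilbert space,
\begin{equation}\label{boost}
\|u-rv\|^2-\|v-ru\|^2=s^2\bigl(\|u\|^2-\|v\|^2\bigr).
\end{equation}
Write $\eta=ae+b$ with $a\in\A$ and $b\in\A(e^\perp)$, and define
\[
\tilde\eta=\bigl((a-r)e+sb\bigr)(1-ra)^{-1}\in\A(\ell^2).
\]
Then $\tilde\eta(0)=0$. For $f\in\F$, taking $u=f$ and $v=af$ in \eqref{boost} gives
\[
\|(1-ra)f\|^2\ge\|(a-r)f\|^2+s^2\|bf\|^2 .
\]
Hence $\|\tilde\eta\|_\A\le1$, and Case 1 applies to $\tilde\eta$.

Now pass to functions on $\B$. Write $\xi=\alpha+e\wedge\beta$, where $\alpha$ and $\beta$ take values in exterior powers of $e^\perp$, and $\beta=0$ if $p=0$. Put $\gamma=a\alpha-b\wedge\beta$, and define $\tilde\xi$ by the second line below. We claim that
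\begin{equation}\label{table}
\begin{aligned}
\xi&=\alpha+e\wedge\beta,&\qquad \eta\wedge\xi&=e\wedge\gamma+b\wedge\alpha,\\
\tilde\xi&=\frac{\alpha-r\gamma}{s}+e\wedge\beta,& \tilde\eta\wedge\tilde\xi&=e\wedge\frac{\gamma-r\alpha}{s}+b\wedge\alpha .
\end{aligned}
\end{equation}
Only the last formula needs checking. Since $b\wedge\beta=a\alpha-\gamma$ and $b\wedge\gamma=a\,b\wedge\alpha$, its two components are given by
\begin{align*}
(a-r)(\alpha-r\gamma)-s^2\,b\wedge\beta&=(1-ra)(\gamma-r\alpha),\\
b\wedge(\alpha-r\gamma)&=(1-ra)\,b\wedge\alpha .
\end{align*}
All four sums in \eqref{table} are orthogonal, and they remain so after applying $\Pi=\Pi_{n+1}$. Therefore \eqref{boost}, with $u=\Pi\alpha$ and $v=\Pi\gamma$, yields
\[
\|\Pi\xi\|^2-\|\Pi(\eta\wedge\xi)\|^2=\|\Pi\tilde\xi\|^2-\|\Pi(\tilde\eta\wedge\tilde\xi)\|^2 .
\]
The right side is nonnegative by Case 1.
\end{proof}

\section{The Koszul complex induced by $\mathbb M-\lambda$}

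In this section we show that the complex of $\mathbb M-\lambda$ is uniformly exact in positive degrees. For $a\in\ell^2$ put $\iota_a=\sum_ia_iE_i^*$. Then $\|\iota_a\|=|a|$ and
\begin{equation}\label{car}
\iota_a(b\wedge\omega)+b\wedge\iota_a\omega=\Bigl(\sum_ia_ib_i\Bigr)\omega,\qquad b\in\ell^2,\ \omega\in\Lambda^p .
\end{equation}
We also have $\partial_{\mathbb T-\lambda}=\partial_{\mathbb T}-\iota_\lambda$ and $(\partial_{\mathbb M-\lambda}\xi)(z)=\iota_{z-\lambda}\xi(z)$.

The formula in the next proof is the usual one from homological perturbation theory; see \cite{Crainic}.

\begin{lem}\label{pert}
Let $h$ map each $\Lambda^k(H)$ linearly to $\Lambda^{k+1}(H)$, with norm at most $c$ and with $h^2=0$. Suppose that $\partial_{\mathbb T}h+h\partial_{\mathbb T}=I$ on $\Lambda^p(H)$ and that $c|\lambda|<1$. Then every $\xi\in\ker\partial_{\mathbb T-\lambda,p}$ equals $\partial_{\mathbb T-\lambda}y$ for some $y$ with $\|y\|\le c(1-c|\lambda|)^{-1}\|\xi\|$.
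\end{lem}

\begin{proof}
Put $u=(I-\iota_\lambda h)^{-1}\xi$ and $y=hu$. Then $y$ satisfies the bound, and the error is
\[
v=\xi-\partial_{\mathbb T-\lambda}y=u-\partial_{\mathbb T}hu=h\partial_{\mathbb T}u .
\]
Thus $\partial_{\mathbb T-\lambda}v=0$ and $hv=0$. It follows that $v=h\partial_{\mathbb T}v=h\iota_\lambda v$. As $\|h\iota_\lambda\|<1$, we get $v=0$.
\end{proof}

\begin{prop}\label{free}
Let $\lambda\in\B$ and $p\ge1$. Every $\xi\in\ker\partial_{\mathbb M-\lambda,p}$ equals $\partial_{\mathbb M-\lambda}y$ for some $y$ with $\|y\|\le(1-|\lambda|)^{-1}\|\xi\|$.
\end{prop}

\begin{proof}
Working coordinatewise, we may take $N=1$. At the origin we use the classical homotopy, as does \cite[Proposition 7.3]{WZZZ}. Let $\partial=\partial_{\mathbb M}$, and let $d=\sum_i\frac{\partial}{\partial z_i}\otimes E_i$ be the exterior derivative. On $H_t\otimes\Lambda^k$ we have $d=t\partial^*$ by \eqref{basic}, and
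\[
\partial d+d\partial=\sum_iz_i\frac{\partial}{\partial z_i}+\sum_iE_iE_i^*=(t+k)I .
\]
Pairing with $\omega\in H_t\otimes\Lambda^k$ gives
\[
t\|\partial^*\omega\|^2+(t+1)\|\partial\omega\|^2=(t+k)\|\omega\|^2,
\]
and so $\|d\omega\|^2\le t(t+k)\|\omega\|^2$. Define $h=d/(t+k)$ on $H_t\otimes\Lambda^k$, with $h=0$ when $t=0$. Different values of $t$ have orthogonal images, so $\|h\|\le1$. Both $d$ and $\partial$ preserve $t+k$. Hence $h^2=0$, and $\partial h+h\partial=I$ for $k\ge1$. Now apply Lemma \ref{pert}.
\end{proof}

\section{Applications to quotient modules}

This section contains the proof of Theorem \ref{main}. Fix a submodule $\M\subset H^2(\C^N)$ and put $m=\fd(\M)$. Let $P$ denote the projection onto $\M^\perp$, and also its ampliation to forms.

Three lemmas are needed. The first is the inner multiplier theorem of \cite{Arv00,MT}. We derive it from Lemma \ref{wold}, so that the columns come from $\A(\C^N)$.

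\begin{lem}\label{inner}
There are $\theta_k\in\A(\C^N)$ such that the matrix $\Theta(z)$ with columns $\theta_k(z)$ is a contractive multiplier and $M_\Theta M_\Theta^*=P_\M$. In particular, $\M$ is invariant under all scalar multipliers, and $\M_z$ is spanned by the $\theta_k(z)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{wold}(1) to $\N=q^{-1}(\M)$, and let $U$ be the resulting isometry with range $\N$. Then $qU=M_\Theta q$, so $M_\Theta=qUq^*$ is a contraction. The isometry $q^*$ maps $\M$ into $\N$ and $\M^\perp$ into $\N^\perp$. Hence $M_\Theta M_\Theta^*=qUU^*q^*=qP_\N q^*=P_\M$. The last assertions follow from $\M=\operatorname{ran}M_\Theta$.
\end{proof}

Fix $\lambda\in\B\setminus Z(\M)$. Number the columns so that $\theta_1(\lambda),\ldots,\theta_m(\lambda)$ is a basis of $\M_\lambda$, and extend it by vectors $v_{m+1},\ldots,v_N$ to a basis of $\C^N$. Put
\[
\Phi(z)=[\theta_1(z),\ldots,\theta_m(z),v_{m+1},\ldots,v_N],\qquad \varphi(z)=\frac{\det\Phi(z)}{\det\Phi(\lambda)} .
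\]
The entries of $\Phi$ lie in the algebra $q(\A)$. Thus $\varphi\in q(\A)$, and $\varphi(\lambda)=1$.

\begin{lem}\label{cramer}
There is an $N\times N$ matrix $A$ of multipliers such that $A\M=0$ and $(\varphi-A)H^2(\C^N)\subset\M$.
\end{lem}

\begin{proof}
Let $D$ be the projection of $\C^N$ onto its last $N-m$ coordinates, and put
\[
A=\Phi D\operatorname{adj}(\Phi)/\det\Phi(\lambda).
\]
By Cramer's rule, the $k$-th entry of $\operatorname{adj}(\Phi(z))f(z)$ is the determinant of $\Phi(z)$ with its $k$-th column replaced by $f(z)$. If $f\in\M$ and $k>m$, this determinant has $m+1$ columns in $\M_z$ and so vanishes. Hence $A\M=0$. Next, $\varphi-A=\Phi(I-D)\operatorname{adj}(\Phi)/\det\Phi(\lambda)$ has range in $\theta_1H^2+\cdots+\theta_mH^2\subset\M$.
\end{proof}

The last lemma is needed only for the curvature. It is a version for slices of a theorem of Greene, Richter and Sundberg \cite{GrRS}. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

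\begin{lem}\label{slice}
Let $\zeta\in\ell^2$ be a unit vector. For almost every $\tau\in\partial\mathbb D$, the matrices $\Theta(r\tau\zeta)$ converge in $\|\cdot\|_2$ to a partial isometry as $r\to1^-$.
\end{lem}

\begin{proof}
We have $\|\Theta(z)\|_2^2\le N$. By Fatou's theorem for Hilbert space valued functions, the limit $\Theta_0(\tau)$ exists almost everywhere, and it is a contraction.

Choose orthonormal coordinates in which $\zeta=e_1$. The functions of $z_1$ alone form the $\C^N$-valued Hardy space of the disc. Since $M_\Theta^*(K_zv)=K_z\Theta(z)^*v$, the operator $M_\Theta^*$ acts on this space as the Toeplitz operator with symbol $\Theta_0^*$.

Let $f\in\M$ and $f_0=f(z_1,0,0,\ldots)$. By \eqref{basic}, $\|z_1^nz^\mu\|\to0$ for each monomial $z^\mu$ that is not a power of $z_1$. As $M_{z_1}$ is a contraction, $\|z_1^n(f-f_0)\|\to0$. Because $z_1^nf\in\M$, this gives
\[
\|f_0\|=\lim_n\|P_\M(z_1^nf_0)\|=\lim_n\|M_\Theta^*(z_1^nf_0)\|\le\|\Theta_0^*f_0\|_{L^2(\partial\mathbb D)} .
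\]
Since $\Theta_0$ is contractive, $\Theta_0\Theta_0^*f_0=f_0$ almost everywhere. Letting $f$ run over the columns of $\Theta$, we obtain $\Theta_0\Theta_0^*\Theta_0=\Theta_0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\partial=\partial_{\mathbb M-\lambda}$. The invariance of $\M$ gives $\partial_{\mathbb S-\lambda}P=P\partial$.

\medskip\noindent\emph{Positive degrees.}
By Lemma \ref{gleason}, applied to a lift of $1-\varphi$ to $\A$, there is $\eta\in\A(\ell^2)$ with
\[
1-\varphi(z)=\sum_i(z_i-\lambda_i)\eta_i(z).
\]
Let $p\ge1$ and $\xi\in\ker\partial_{\mathbb S-\lambda,p}$, so that $\partial\xi\in\Lambda^{p-1}(\M)$. Then $\partial A\xi=A\partial\xi=0$. Proposition \ref{free} gives $y_0$ with $A\xi=\partial y_0$ and $\|y_0\|\le(1-|\lambda|)^{-1}\|A\xi\|$. By \eqref{car}, applied pointwise, $(1-\varphi)\xi=\partial(\eta\wedge\xi)+\eta\wedge\partial\xi$. Therefore
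\[
\xi=\partial(y_0+\eta\wedge\xi)+\eta\wedge\partial\xi+(\varphi-A)\xi .
\]
Each coefficient of $\eta\wedge\partial\xi$ is a finite sum of multipliers times elements of $\M$. Together with Lemma \ref{cramer}, this shows that $P$ annihilates the last two terms. So $y=P(y_0+\eta\wedge\xi)$ solves $\partial_{\mathbb S-\lambda}y=\xi$, and by Theorem \ref{wedge},
\[
\|y\|\le\Bigl(\frac{\|M_A\|}{1-|\lambda|}+\|\eta\|_\A\Bigr)\|\xi\| .
\]
The constant does not depend on $p$.

\medskip\noindent\emph{Degree zero.}
Applying $q$ in Lemma \ref{gleason} shows that $\operatorname{Im}\partial_{\mathbb M-\lambda,1}=\{f:f(\lambda)=0\}$. Hence
\[
H^0_{\mathbb S-\lambda}\cong H^2(\C^N)\big/\bigl(\M+\{f:f(\lambda)=0\}\bigr)\cong\C^N/\M_\lambda .
\]
Thus $\mathbb S-\lambda$ is Fredholm, with the stated homology and with index $N-m$.

\medskip\noindent\emph{Curvature.}
Let $\varepsilon_1,\ldots,\varepsilon_N$ be the standard basis of $\C^N$. By \eqref{basic}, $\Delta^2=P\Pi_1|_{\M^\perp}$. Also $(I-S(z))^{-1}P\varepsilon_j=P(K_z\varepsilon_j)$. Since $P=I-M_\Theta M_\Theta^*$, we find
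\begin{equation}\label{curv}
(1-|z|^2)\operatorname{trace}F(z)=(1-|z|^2)\sum_{j=1}^N\|P(K_z\varepsilon_j)\|^2=N-\|\Theta(z)\|_2^2 .
\end{equation}
The function $\varphi$ is continuous and $\varphi(\lambda)=1$. So for all large $n$ its restriction to $\B_n$ is a nonzero bounded holomorphic function. Such a function has nonzero radial limits almost everywhere \cite[Chapter 5]{Rudin}.

Fix such an $n$. By Lemma \ref{slice} and integration by slices, $\Theta(r\zeta)$ tends to a partial isometry for $\sigma_n$-almost every $\zeta$. This limit has rank at most $m$, because every $\Theta(z)$ does. Its first $m$ columns are linearly independent wherever the radial limit of $\varphi$ is nonzero. So its rank is $m$ almost everywhere, and $\|\Theta(r\zeta)\|_2^2\to m$. By \eqref{curv}, $\kappa(\mathbb S)=N-m$.
\end{proof}

\section{Complete Pick spaces and the spectrum $\sigma(\mathbb T)$}

We close by deducing two other theorems of \cite{WZZZ} from Theorem \ref{wedge} and Lemma \ref{pert}.

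Let $\mathcal H$ be a normalized complete Pick space on a set $X$, with kernel $(1-\langle b(x),b(y)\rangle)^{-1}$ for some $b:X\to\B$. Composition with $b$ is a coisometry from $H^2$ onto $\mathcal H$. Here, and only here, we use the lifting theorem \cite{AP,DP98} (see also \cite[Sections 1 and 2]{JM}): every contractive multiplier from $\mathcal H$ to $\mathcal H\otimes\C^n$ equals $\eta\circ b$ for some $\eta$ in the closed unit ball of $\A(\C^n)$.

\begin{cor}[{\cite[Theorem 6.2]{WZZZ}}]
Let $\varphi_1,\varphi_2,\ldots$ be multipliers of $\mathcal H$. The operator $\sum_iM_{\varphi_i}\otimes E_i^*$, defined on forms with finitely many nonzero coefficients, has the same norm, finite or infinite, as the column $(M_{\varphi_i})_i$.
\end{cor}

\begin{proof}
Testing on $f\otimes e_1\wedge\cdots\wedge e_n$ shows that its norm is at least that of the column. Conversely, suppose that the column is contractive. Lifting its first $n$ entries and applying Theorem \ref{wedge} gives $\|\sum_{i\le n}M_{\varphi_i}\otimes E_i\|\le1$. As in \cite{WZZZ}, conjugate by the unitary $(E_1+E_1^*)\cdots(E_n+E_n^*)$, which turns $E_i$ into $(-1)^{n-1}E_i^*$ for $i\le n$. Since $n$ is arbitrary, the result follows.
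\end{proof}

For a commuting row-bounded sequence on $H\ne0$, let $\sigma(\mathbb T)$ be the set of $\lambda\in\ell^2$ for which $\mathbb T-\lambda$ is not invertible.

\begin{thm}[{\cite[Theorem 1.3]{WZZZ}}]
If $\sum_iT_iT_i^*\le CI$, then $\sigma(\mathbb T)$ is closed and lies in $\sqrt C\,\overline\B$. If $\sum_i\|T_i\|^\nu<\infty$ for some $\nu\in[1,2]$, then $\sigma(\mathbb T)$ is nonempty and compact in $\ell^\nu$.
\end{thm}

\begin{proof}
Suppose that $\mathbb T-\lambda$ is invertible with constant $c$, and put $\partial=\partial_{\mathbb T-\lambda}$. Let $h\xi$ be the solution of least norm of $\partial y=P_{\ker\partial}\xi$. Then $\|h\|\le c$, $h^2=0$ and $\partial h+h\partial=I$. By Lemma \ref{pert}, the complement of $\sigma(\mathbb T)$ is open.

Let $a\in\ell^2$ be finitely supported. If $B=\sum_ia_i(T_i-\lambda_i)$ is invertible, then every cycle $\xi$ of $\mathbb T-\lambda$ is the boundary of $B^{-1}(a\wedge\xi)$, so $\lambda\notin\sigma(\mathbb T)$. Hence every $\lambda\in\sigma(\mathbb T)$ satisfies
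\[
\Bigl|\sum_ia_i\lambda_i\Bigr|\le\Bigl\|\sum_ia_iT_i\Bigr\|\le\sqrt C\,|a| .
\]
This gives $|\lambda|\le\sqrt C$, and it places $\sigma(\mathbb T)$ in $Y=\{\lambda:|\lambda_i|\le\|T_i\|\text{ for all }i\}$. Under the summability assumption $Y$ is compact in $\ell^\nu$, and so is its closed subset $\sigma(\mathbb T)$.

Finally, put $D_n(\lambda)=\sum_{i\le n}(T_i-\lambda_i)(T_i-\lambda_i)^*$. Every finite commuting tuple on a nonzero Hilbert space has a joint approximate eigenvalue \cite{Bunce}. Applied to $(T_1^*,\ldots,T_n^*)$, this shows that the decreasing compact sets $\{\lambda\in Y:D_n(\lambda)\text{ is not invertible}\}$ are nonempty. At a common point $\lambda$, the norm limit $\lim_nD_n(\lambda)=\partial_{\mathbb T-\lambda,1}\partial_{\mathbb T-\lambda,1}^*$ is not invertible. Thus $H^0_{\mathbb T-\lambda}\ne0$, and $\lambda\in\sigma(\mathbb T)$.
\end{proof}

\end{document}
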